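# Robustness of self-consistent fragmented condensates in a single trap without mode truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ scalar bosons in a single trap, with smooth long-range interactions that produce positive pair exchange, and retain all modes of the field operator. It is proved that for couplings of order $N$ the ground state is a fragmented condensate, whose single-particle density matrix is found in closed form as $N\to\infty$. At weaker couplings the fragmentation predicted by the two-mode model is absent. Infinitely many overlapping orbitals are macroscopically occupied, and they remain so under extensive perturbations of any fixed strength. These include perturbations breaking time reversal, which destroy the two-mode fragmented state.

## I. Introduction

A condensate is fragmented when its single-particle density matrix has several eigenvalues of order $N$ [1,2]. Fragmentation enforced by a symmetry is fragile [2,3], while stable fragmentation is established for the separated orbitals of a double well [4,5]. For a single trap, Bader and Fischer proposed positive pair exchange between two overlapping modes as a mechanism [6]. Fischer and Xiong showed, partly numerically, that the resulting states withstand real Josephson coupling, weak parity breaking and a third mode [7]. Their orbitals are fixed, and they left the self-consistent stability problem open. The two-mode state was later identified as a superposition of two coherent states [8]. Self-consistent computations at finite $N$ found fragmentation that decreases with $N$ [9], or that accompanies a splitting of the cloud into humps [10]. Exact results are available for harmonic forces [11,12] and for a pairing model [13], but rest on the special form of these Hamiltonians.

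Here we solve the self-consistent stability problem for two classes of interactions, without truncating the Hilbert space or assuming any symmetry. We give a wavefunction ansatz and prove that it yields the exact large-$N$ energy and density matrices. This locates the onset of fragmentation at couplings of order $N$. We then show that at such couplings *every* state of extensive energy is fragmented. Stability against arbitrary extensive perturbations follows, with no smallness condition. To our knowledge, this is the first proof of such stability for overlapping orbitals in a single trap.

Several ingredients are borrowed. Jastrow states with Gaussian phase fluctuations go back to Reatto and Chester [14], and the corresponding density matrix is familiar from quasicondensate theory [15]. That suppressed density fluctuations deplete a condensate is the idea of the Pitaevskii–Stringari inequality [16]. The zero-point energy of a few cavity-coupled modes appears in Ref. [17]. Our proof combines the quantum de Finetti theorem, as used in Ref. [18], with the Cramér–Rao argument and Stein's characterization of the Gaussian.

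## II. Self-consistent fragmented states

### A. Hamiltonian and wavefunction ansatz

The bosons move in $X=\mathbb R^d$ or on the torus $X=(\mathbb R/2\pi\mathbb Z)^d$, with $d\le3$ and $\hbar$ and the mass set to one. The Hamiltonian is

$$
H=\sum_{j=1}^N h_j+\frac1N\sum_{i<j}v(x_i-x_j)+\frac\lambda2\sum_aQ_a^2,\qquad Q_a=\sum_{j=1}^N f_a(x_j). \tag{1}
$$

Here $h=-\frac12\nabla^2+V$. The trap $V\ge1$ is locally bounded and, on $\mathbb R^d$, tends to infinity. The weak interaction $v\ge0$ is bounded and even. We call the real functions $f_a$ *channels*, and write $F=(f_a)$ and $Q=(Q_a)$. A probability density $\rho$ is called *neutral* if $\int\rho F=0$. Throughout,

$$
\lambda/N\to g\in[0,\infty),\qquad \lambda N\to\infty ,
$$

and $c,C$ denote positive constants independent of $N$. We treat two classes.

**Class A: finitely many channels in an arbitrary trap.** There are $m\ge1$ channels of class $C^2$, bounded and with bounded gradients. For each $t\ne0$, the function $t\cdot F$ takes both signs, and its gradient vanishes only on a null set. Its level sets are then null as well. The origin is interior to the convex hull of $F(X)$, so a suitable mixture of narrow smooth bumps is neutral.

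An example is $\lambda\sum_{i<j}w(x_i-x_j)$ with a finite sum $w=\sum_nw_n\cos(k_n\cdot x)$, $w_n>0$, $k_n\neq0$. Its channels are $\sqrt{w_n}\cos(k_n\cdot x)$ and $\sqrt{w_n}\sin(k_n\cdot x)$. Interactions of this form are mediated by cavity photons [19].

**Class B: smooth pair potentials on the torus.** The last term of Eq. (1) is, up to a constant,

$$
\lambda\sum_{i<j}w(x_i-x_j)+\lambda N\sum_jU(x_j).
$$

The Fourier coefficients of the real even function $w$ obey $0<w_k\le C|k|^{-p}$ for $k\ne0$, with $p\ge18d$. Those of the real potential $U$ obey $\sum_{k\neq0}|k||U_k|/w_k<1$. Then

$$
\rho_0(x)=(2\pi)^{-d}\Big(1-\sum_{k\ne0}\frac{U_k}{w_k}e^{ik\cdot x}\Big) \tag{2}
$$

is positive and $C^1$. Completing the square gives Eq. (1), with two channels for each pair $\pm k$. They are $\sqrt{2w_k}\cos(k\cdot x)$ and $\sqrt{2w_k}\sin(k\cdot x)$, minus their averages over $\rho_0$. The only neutral density is $\rho_0$.

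To see the connection with Ref. [7], take $d=1$, $V=1+x^2/2$, $v=0$ and $w=\cos kx$. Projecting on the two lowest oscillator states $\varphi_0,\varphi_1$ gives the Hamiltonian of that paper, with pair exchange

$$
P=\lambda\Big(\int\varphi_0\varphi_1\sin kx\Big)^2>0 .
$$

The diagonal elements of $\cos kx$ are $e^{-k^2/4}$ and $(1-k^2/2)e^{-k^2/4}$. For $k^2>2$, the two-mode energy is therefore minimized by $N_1/N\to2/k^2$ and relative phase $\pm\pi/2$. The two-mode model thus predicts fragmentation whenever $\lambda N\to\infty$.

For the full problem and a neutral $\rho$, define

$$
G_{ab}=\int\rho\,\nabla f_a\cdot\nabla f_b,\qquad B=\frac{\sqrt g}{2}\,G^{-1/2}. \tag{3}
$$

In both classes $G$ is positive and injective, and $\mathrm{Tr}\sqrt G\le\sum_a\|\nabla f_a\|_\infty<\infty$. Our unnormalized ansatz is

$$
\Psi=e^{-Q\cdot BQ}\prod_j\sqrt{\rho(x_j)}=\mathbb E\prod_j\sqrt{\rho(x_j)}\,e^{i\,t\cdot F(x_j)}, \tag{4}
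$$

where $\mathbb E$ averages over a centered Gaussian vector $t$ of covariance $2B$. To first order in $t$, each orbital acquires an admixture with relative phase $\pm\pi/2$, as in the two-mode state. Its amplitude, however, now has a *continuous* distribution.

The energy per particle of the ansatz will turn out to be

$$
\mathcal E_g[\rho]=\int\Big(\tfrac12|\nabla\sqrt\rho|^2+V\rho\Big)+\frac12\int\rho\,(v*\rho)+\frac{\sqrt g}2\,\mathrm{Tr}\sqrt G . \tag{5}
$$

Let $e_g$ be its infimum over neutral densities. In class A, the constraints are independent because level sets are null. A minimizer therefore satisfies, with Lagrange multipliers $\ell$ and $\epsilon$,

$$
\Big[h+v*\rho+\frac12\sum_{a,b}B_{ab}\nabla f_a\cdot\nabla f_b+\ell\cdot F\Big]\sqrt\rho=\epsilon\sqrt\rho . \tag{6}
$$

The potential in this equation is locally bounded. By Harnack's inequality, minimizers are continuous and strictly positive, as is $\rho_0$ in class B.

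### B. Coherence and occupation numbers

Let $E_N$ be the ground-state energy. For a pure or mixed bosonic state, let $\gamma_N$ be the single-particle density matrix divided by $N$, with eigenvalues $n_0\ge n_1\ge\dots$.

**Result I.** *The infimum $e_g$ is attained, and $E_N/N\to e_g$. Consider any states with $\langle H\rangle=E_N+o(N)$. Every subsequence has a further subsequence along which $\gamma_N$ converges in trace norm to an average, over minimizers $\rho$, of*

$$
\gamma_\rho(x,x')=\sqrt{\rho(x)\rho(x')}\,\exp\Big\{-\tfrac12\,[F(x)-F(x')]\cdot B\,[F(x)-F(x')]\Big\}. \tag{7}
$$

*All higher density matrices converge likewise, to those of a condensate in the random orbital $\sqrt\rho\,e^{i\sigma\cdot F}$, where $\sigma$ is centered Gaussian with covariance $B$.*

When the minimizer is unique, the whole sequence converges to $\gamma_\rho$. This always holds in class B. In class A it holds for generic traps. Indeed, $e_g$ is a concave continuous function of an added potential in $C_0(X)$, and each minimizer is a supergradient. By Mazur's theorem [20], the supergradient is unique on a dense $G_\delta$ set.

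For $g=0$ we have $B=0$. If $v$ vanishes or is positive definite, the convexity inequality for gradients [21] makes the minimizer unique, and condensation is *complete*. In the example above, the two-mode fragmentation is thus an effect of the truncation in the whole range $1/N\ll\lambda\ll N$.

For $g>0$, the operator (7) has infinite rank, as shown in Sec. III A. Its exponential factor is bounded below by a positive constant. Any two points of the cloud therefore retain partial coherence, and the fragments are not spatially separated.

The occupations are explicit in class B with $U=0$. Then $G$ is diagonal, with entries $|k|^2w_k$, and

$$
\gamma_\rho(x,x')=(2\pi)^{-d}\exp\Big\{-\sum_{k\ne0}c_k\big[1-\cos k\cdot(x-x')\big]\Big\},\qquad c_k=\frac{\sqrt{g\,w_k}}{2|k|}. \tag{8}
$$

The natural orbitals are plane waves. The fraction of particles with momentum $l$ is the probability that $\sum_kk\,\nu_k=l$, for independent Poisson variables $\nu_k$ of mean $c_k$. On a ring, as the higher harmonics of $w$ tend to zero, this fraction tends to $e^{-2c_1}I_l(2c_1)$, with $I_l$ a modified Bessel function. For small $g$ it reduces to the Bogoliubov value $c_l$ for $l\neq0$.

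### C. Energy of the ansatz

We first prove $\limsup E_N/N\le\mathcal E_g[\rho]$ for each neutral $\rho$ of finite energy. It suffices to take $g>0$. The case $g=0$ then follows from monotonicity in $\lambda$.

In class B, we expand $t$ in eigenvectors of $G$ and must check that $t\cdot F$ is regular. Since $\rho_0$ is bounded below, $G\ge c\,\mathrm{diag}(|k|^2w_k)$. The inverse square root reverses operator inequalities. Hence the Fourier coefficients of $t\cdot F$ with $k\ne0$ have covariance at most

$$
C\,\mathrm{diag}(|k|^{-q}),\qquad q=p/2+1>9d . \tag{9}
$$

The coefficient with $k=0$ is fixed by neutrality. Thus $t\cdot F$ has a finite mean square norm in the Sobolev space $H^{4d}$. We write $\|\cdot\|_*$ for this norm in class B, and for the $C^1$ norm in class A.

Use independent copies $t,t'$ for the ket and the bra. Then $\sigma=(t+t')/2$ and $s=t-t'$ are independent, with covariances $B$ and $4B$. Put $\theta=\sigma\cdot F$, $\eta=s\cdot F$, $u=\sqrt\rho$ and $\chi=\int\rho e^{i\eta}$. Equation (4) gives

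$$
\begin{aligned}
\|\Psi\|^2&=\mathbb E\,\chi^N,\\
\langle\Psi,h_1\Psi\rangle&=\mathbb E\,\chi^{N-1}\!\int e^{i\eta}\Big[\tfrac12|\nabla u|^2+V\rho+\tfrac i2u\nabla u\cdot\nabla\eta+\tfrac\rho2\big(|\nabla\theta|^2-\tfrac14|\nabla\eta|^2\big)\Big],\\
\langle\Psi,v_{12}\Psi\rangle&=\mathbb E\,\chi^{N-2}\!\int\rho e^{i\eta}\,\big(v*\rho e^{i\eta}\big),\\
\sum_a\|Q_a\Psi\|^2&=\mathbb E\,\chi^N\Big[|(2B)^{-1}\sigma|^2-\tfrac14|(2B)^{-1}s|^2\Big].
\end{aligned} \tag{10}
$$

The last line uses Gaussian integration by parts, $Q\,\mathbb Ee^{it\cdot Q}=-i\,\mathbb E[(2B)^{-1}t\,e^{it\cdot Q}]$. The factors multiplying the powers of $\chi$ are square integrable, since $B^{-1}$ has finite trace.

With $\|\eta\|_\rho^2=\int\rho\eta^2$, we show that these averages are dominated by the event

$$
\mathcal G=\{\|\eta\|_\rho\le N^{-3/7},\ \|\eta\|_*\le N^{1/14}\}.
$$

*(i) Inside $\mathcal G$.* Here $\|\eta\|_{C^1}\le CN^{-5/28}$. In class A this follows from equivalence of norms. In class B it follows from $\|\eta\|_{C^1}\le C\|\eta\|_{H^{2d}}\le C\|\eta\|_\rho^{1/2}\|\eta\|_*^{1/2}$. Since $\int\rho\eta=0$,

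$$
|\mathrm{Im}\,\chi|\le\|\eta\|_\infty\|\eta\|_\rho^2=O(N^{-29/28}),\qquad \mathrm{Re}\,\chi\ge1-\tfrac12\|\eta\|_\rho^2 .
$$

Hence $\chi^{N-n}=|\chi|^N(1+o(1))$ uniformly for $n=0,1,2$, and $|\chi|^N\ge e^{-N\|\eta\|_\rho^2}$.

*(ii) Outside $\mathcal G$.* By Fernique's Gaussian tail bound [22], $\|\eta\|_*>N^{1/14}$ has probability at most $Ce^{-cN^{1/7}}$. On the rest of the complement we claim that

$$
1-|\chi|^2=2\iint\rho(x)\rho(x')\sin^2\frac{\eta(x)-\eta(x')}2\ \ge\ cN^{-6/7}. \tag{11}
$$

If the oscillation of $\eta$ is at most $\pi$, the integral expression is at least $4\|\eta\|_\rho^2/\pi^2$, which suffices. Suppose that the oscillation is larger.

In class B, there are two points where the values of $\eta$ differ by $\pi$. Balls of radius $cN^{-1/14}$ around them contribute at least $cN^{-d/7}$.

In class A, $|s|$ is then bounded below, and we show that $|\chi|$ stays away from one. For $s\ne0$ we have $|\chi|<1$, because level sets are null. Moreover, $\chi\to0$ as $|s|\to\infty$. To see this, fix a direction $\omega$ and approximate $\rho$ in $L^1$ by a smooth function with compact support in $\{\nabla(\omega\cdot F)\ne0\}$. One integration by parts bounds its contribution by $C/|s|$, uniformly for directions near $\omega$. Compactness of the unit sphere completes the proof of Eq. (11).

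By the Cauchy–Schwarz inequality, the complement of $\mathcal G$ contributes at most $Ce^{-cN^{1/7}}$ to each line of Eq. (10).

*(iii) The weight of $\mathcal G$.* By (i) and the tail bound,

$$
Z\equiv\mathbb E\,|\chi|^N1_{\mathcal G}\ \ge\ \mathbb E\,e^{-N\|\eta\|_\rho^2}-Ce^{-cN^{1/7}} .
$$

In class A the Gaussian integral is at least $cN^{-m/2}$. In class B we have $\|\eta\|_\rho^2\le C\sum_{k\ne0}|\eta_k|^2$. By Eq. (9), the integral is then at least

$$
\prod_{k\ne0}(1+CN|k|^{-q})^{-1/2}\ge e^{-C'N^{1/9}} .
$$

The contributions in (ii) are therefore $o(Z)$.

Now divide Eq. (10) by $\|\Psi\|^2=Z(1+o(1))$. On $\mathcal G$, the function $\eta$ tends to zero in $C^1$. The term containing $|(2B)^{-1}s|^2$ has nonpositive real part and may be dropped. Since $\sigma$ is independent of $s$, its averages factor out:

$$
\mathbb E\int\rho|\nabla\theta|^2=\frac{\sqrt g}2\mathrm{Tr}\sqrt G,\qquad \mathbb E\,|(2B)^{-1}\sigma|^2=\frac{\mathrm{Tr}\sqrt G}{2\sqrt g}.
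$$

These enter the energy per particle with weights $1/2$ and $g/2$. Their sum is the last term of Eq. (5), which proves the upper bound.

### D. Verification of the ansatz

Consider any states with $\langle H\rangle\le CN$. Then $\mathrm{Tr}\,h\gamma_N$ is bounded, and $h$ has compact resolvent. Under these conditions the quantum de Finetti theorem [18] provides a subsequence and a probability measure $\mu$ on unit vectors $u\in L^2(X)$, taken modulo a constant phase, with the following property. For every $n$, the normalized $n$-particle density matrix converges in trace norm to

$$
\int|u^{\otimes n}\rangle\langle u^{\otimes n}|\,d\mu(u). \tag{12}
$$

Since $\langle Q_a^2\rangle/N^2\le C/(\lambda N)\to0$, we have $\int(\int f_a|u|^2)^2d\mu=0$. Hence $\rho=|u|^2$ is almost surely neutral.

Let $y=\mathrm{Im}(\bar u\nabla u)/|u|$, set to zero where $u=0$. Then $|\nabla u|^2=|\nabla\sqrt\rho|^2+|y|^2$. By Fatou's lemma, the first two terms of Eq. (1) contribute, per particle and in the limit, at least

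$$
\int\Big(\mathcal E_0[\rho]+\tfrac12\|y\|^2\Big)d\mu . \tag{13}
$$

For $g=0$ this proves Result I. Equality with the upper bound forces $\rho$ to be a minimizer and $y=0$, so that $u=\sqrt\rho$ up to a constant phase.

For $g>0$, we pass to a subsequence on which each $\langle Q_a^2\rangle$ has a finite limit $q_a$. The essential point is that bounded density fluctuations force $\mu$ to be *spread out* along the phase twists $T_a^\tau u=e^{i\tau f_a}u$. Denote by $\partial_a$ the derivative along this flow.

Take $\Phi(u)=\langle u^{\otimes n},Au^{\otimes n}\rangle$, with $A$ bounded, self-adjoint and permutation symmetric. Let $A_N$ be the average of $A$ over all $n$-tuples of particles. Two such tuples are disjoint with probability $1-O(1/N)$. Equation (12) therefore gives

$$
\langle A_N^2\rangle\to\int\Phi^2d\mu,\qquad \langle i[A_N,Q_a]\rangle\to\int\partial_a\Phi\,d\mu .
$$

The uncertainty relation yields $|\int\partial_a\Phi\,d\mu|\le2\sqrt{q_a}\,\|\Phi\|_{L^2(\mu)}$. By the Riesz theorem there is a real function $\beta_a$ with

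$$
\int\partial_a\Phi\,d\mu=\int\beta_a\Phi\,d\mu,\qquad\int\beta_a^2\,d\mu\le4q_a . \tag{14}
$$

The functions $\Phi$ form an algebra that is invariant under the flow. Integrating Eq. (14) along the flow gives

$$
\int\big(\Phi\circ T_a^\tau-\Phi\big)d\mu=\int_0^\tau d\tau'\int\beta_a\,\Phi\circ T_a^{\tau'}d\mu . \tag{15}
$$

The algebra contains the constants and generates the Borel sets. By the monotone class theorem, Eq. (15) holds for *all* bounded Borel functions. Differentiating at $\tau=0$, we recover Eq. (14) for every bounded Borel $\Phi$ with a bounded continuous derivative along the flow.

Next, let $R$ map $t\in\ell^2$ to the vector field $\sqrt\rho\,\nabla(t\cdot F)$. Then $R^*R=G$, and $R=M\sqrt G$ with an isometry $M$. Both depend measurably on $\rho$ and are unchanged by the flow. Put $\zeta=M^*y$. The twist $T_a^\tau$ adds $\tau\sqrt\rho\,\nabla f_a$ to $y$, so

$$
\partial_a\zeta_b=(\sqrt G)_{ab}.
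$$

Applying Eq. (14) to $L\tanh(\zeta_a/L)$ and letting $L\to\infty$ gives $\int\zeta_a\beta_a\,d\mu=\int(\sqrt G)_{aa}\,d\mu$. The sum over $a$ converges absolutely by the Cauchy–Schwarz inequality.

By Eq. (14), the last term of Eq. (1) contributes at least $\frac g8\int|\beta|^2d\mu$ per particle. Adding Eq. (13) and completing the square, we obtain

$$
\liminf\frac{\langle H\rangle}N\ \ge\ \int\mathcal E_g[\rho]\,d\mu+\frac12\int\Big\|y-\frac{\sqrt g}2M\beta\Big\|^2d\mu . \tag{16}
$$

Together with Sec. II C, this proves $E_N/N\to e_g$. For states with $\langle H\rangle=E_N+o(N)$, it also shows that almost surely $\rho$ is a minimizer and

$$
y=M\zeta,\qquad \zeta=\frac{\sqrt g}2\beta .
$$

It remains to identify the distribution of the phase. Insert $\Phi=\psi(\rho)e^{i\tau b\cdot\zeta}$ in Eq. (14), where $\psi$ is bounded and $b$ has finitely many nonzero entries. Multiply by $b_a$ and sum over $a$. The characteristic function $\phi(\tau)$ of $b\cdot\zeta$, conditional on $\rho$, then obeys

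$$
\phi'(\tau)=-\frac{\sqrt g}2\,(b\cdot\sqrt G\,b)\,\tau\,\phi(\tau).
$$

Thus $\zeta$ is conditionally Gaussian with covariance $\frac{\sqrt g}2\sqrt G=\sqrt G\,B\sqrt G$. It follows that $y$ has the distribution of $\sqrt\rho\,\nabla(\sigma\cdot F)$, with $\sigma$ of covariance $B$.

Since $\rho$ is continuous and positive and $X$ is connected, the pair $(\rho,y)$ determines $u$ up to a constant phase. Therefore $u$ is distributed as $\sqrt\rho\,e^{i\sigma\cdot F}$. The Gaussian average in Eq. (12) gives Eq. (7), and Result I is proved.

## III. Stability against perturbations

From now on $g>0$.

### A. Arbitrary perturbations of extensive size

Equation (15) was derived from $\langle H\rangle\le CN$ alone. This is enough to enforce fragmentation.

**Result II.** *For every $C$ and every $r\ge0$ there is a $\delta>0$ such that, for all sufficiently large $N$, every state with $\langle H\rangle\le CN$ has $n_r\ge\delta$. Along any sequence of such states, $\gamma_N$ is relatively compact in trace norm, so the macroscopic occupations account for all particles.*

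Compactness follows from Eq. (12). Suppose the first assertion fails. Then $n_r\to0$ along some sequence of states, whose limit $\int|u\rangle\langle u|\,d\mu$ has finite rank. Let $\mathcal V$ be its range, so that $\mu(\mathcal V)=1$. Equation (15), applied to the indicator of $\mathcal V$, gives

$$
\mu\{u:\ e^{i\tau f_1}u\in\mathcal V\}\ \ge\ 1-2\sqrt{q_1}\,|\tau| . \tag{17}
$$

For fixed $u$, however, $e^{i\tau f_1}u\in\mathcal V$ can hold for only countably many $\tau$. Otherwise, by analyticity in $\tau$, all the vectors $f_1^nu$ would lie in the finite-dimensional space $\mathcal V$. A nonzero polynomial in $f_1$ would then annihilate $u$, which is impossible because the level sets of $f_1$ are null. By Fubini's theorem, the left side of Eq. (17) vanishes for almost every $\tau$. This contradiction proves Result II.

Now add to $H$ any permutation-symmetric perturbation $K$ obeying, as quadratic forms,

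$$
-\alpha H-CN\le K\le C(H+N), \tag{18}
$$

with fixed $\alpha<1$ and arbitrary $C$. A ground state of $H+K$ satisfies

$$
(1-\alpha)\langle H\rangle\le(1+C)E_N+2CN,
$$

so Result II applies. *No perturbation of this kind leaves only finitely many fragments, let alone a single condensate.* Examples are bounded disorder and vector potentials, nonlocal one-body couplings, and bounded $n$-body interactions in mean-field scaling, all of any fixed strength.

If $\pm K\le\alpha_N(H+N)$ with $\alpha_N\to0$, then Result I applies and the limiting occupations are unchanged. By energy conservation, Result II also holds at all times after a sudden switch from $H$ to $H+K$.

### B. Josephson coupling with complex amplitude

For any two orthogonal orbitals, the coupling $K=-\frac12(\Omega\,a_0^\dagger a_1+\mathrm{H.c.})$ satisfies Eq. (18) for every fixed complex $\Omega$. The two-mode state, which was tested in Ref. [7] for real $\Omega$, behaves differently when $\Omega$ is imaginary.

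Consider the two-mode projection $H_2$ of the example in Sec. II A, at the same coupling $\lambda=gN$. Put $S=(a_0^\dagger a_1-a_1^\dagger a_0)/2i$. By the de Finetti theorem, states within $o(\lambda N^2)$ of its ground-state energy $E^{(2)}$ concentrate on two condensates. These are exchanged by time reversal and have $S/N=\pm s_0\neq0$.

Split a real ground state using smooth functions $\xi_\pm(S/N)$ that are exchanged by time reversal, equal one near $\pm s_0$, and satisfy $\xi_+^2+\xi_-^2=1$. The operator $H_2$ has norm $O(\lambda N^2)$ and changes $S$ by at most two. The splitting therefore costs $O(\lambda)$ times the vanishing weight of the region where $\xi_\pm$ vary. Each normalized half has energy $E^{(2)}+o(N)$.

For $\Omega=-i\omega$ with $\omega>0$, the perturbation is $-\omega S$. The perturbed ground-state energy is thus at most $E^{(2)}-\omega Ns_0+o(N)$, which forces $\langle S\rangle/N\to s_0$. An arbitrarily small fixed imaginary coupling turns the two-mode state into a *single* condensate. No fixed coupling does so for the ground state of Eq. (1).

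### C. Deformations on the scale of the interaction

The interaction scale per particle, $\lambda N$, is much larger than the perturbations in Eq. (18). Results I and II also cover deformations on this scale.

In class A, the potential $\lambda N\,b\cdot F(x)$ only replaces $F$ by $F+b$, up to a constant in $H$. Both results hold as long as $-b$ is interior to the convex hull of $F(X)$. For $w=\cos kx$ this means $|b|<1$. The two-mode projection of such a potential contains a real Josephson coupling of order $\lambda N$ and breaks parity. Here the orbitals adjust to it through Eq. (6).

In class B, suppose also that $w_k\ge c|k|^{-p}$. Our hypotheses are then *open* in the norms

$$
\sup_{k\ne0}|k|^p|\delta w_k|,\qquad \sum_{k\neq0}|k|^{p+1}|\delta U_k| .
$$

The pair potential and the external potential can therefore be deformed in every direction of these spaces, by a finite fraction of the interaction scale. The ground state remains fragmented, with density matrix (7).

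## IV. Concluding remarks

We have determined the large-$N$ ground state of trapped bosons with positive pair exchange, keeping all modes and treating the orbitals self-consistently. The two coherent branches of the truncated model are replaced by a continuum of phase-twisted condensates. Since selecting one of them would cost more than extensive energy, no symmetry is needed to protect the fragmentation.

Thermal excitation can be treated in the same way. Let $\varepsilon_n\ge1$ be the eigenvalues of $h$, and put $\Lambda(T)=-\sum_n\ln(1-e^{-\varepsilon_n/T})$. For every $\kappa>0$, comparison with the ideal gas bounds the entropy of any state by $\kappa\langle H\rangle/T+\Lambda(T/\kappa)$. The Gibbs state of $H+K$ therefore obeys

$$
\langle H+K\rangle\le\inf\mathrm{spec}(H+K)+\kappa\langle H\rangle+T\Lambda(T/\kappa).
$$

In a harmonic trap, $\Lambda(T)=O(T^d)$ at large $T$. Choosing $\kappa<1-\alpha$ shows that Result II applies up to $T=O(N^{1/(d+1)})$. For $K=0$ and $T=o(N^{1/(d+1)})$, letting $\kappa\to0$ after $N\to\infty$ shows that Result I applies as well.

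The interactions treated here are smooth and strong, and the results are asymptotic, with no rate of convergence. We make no claim for contact or dipolar forces at comparable strength. In class A, general perturbations of order $\lambda N$ per particle are also not covered. Extending the analysis to such cases remains open.

## References

1. O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).
2. E. J. Mueller, T.-L. Ho, M. Ueda, and G. Baym, Phys. Rev. A **74**, 033612 (2006).
3. A. D. Jackson, G. M. Kavoulakis, and M. Magiropoulos, arXiv:0807.4627.
4. R. W. Spekkens and J. E. Sipe, Phys. Rev. A **59**, 3868 (1999).
5. N. Rougerie and D. Spehner, Commun. Math. Phys. **361**, 737 (2018).
6. P. Bader and U. R. Fischer, Phys. Rev. Lett. **103**, 060402 (2009).
7. U. R. Fischer and B. Xiong, arXiv:1306.2711.
8. U. R. Fischer and M.-K. Kang, arXiv:1506.07478.
9. U. R. Fischer, A. U. J. Lode, and B. Chatterjee, arXiv:1502.04889.
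10. A. I. Streltsov, Phys. Rev. A **88**, 041602(R) (2013).
11. M. Gajda, M. A. Załuska-Kotur, and J. Mostowski, arXiv:cond-mat/0004468.
12. O. E. Alon and L. S. Cederbaum, arXiv:2311.08138.
13. J. Dukelsky and P. Schuck, arXiv:cond-mat/0009057.
14. L. Reatto and G. V. Chester, Phys. Rev. **155**, 88 (1967).
15. D. S. Petrov, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. **85**, 3745 (2000); C. Mora and Y. Castin, Phys. Rev. A **67**, 053615 (2003). For the link to fragmentation, see O. V. Marchukov and U. R. Fischer, arXiv:1701.06821.
16. L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).
17. L. Mixa, M. Radonjić, A. Pelster, and M. Thorwart, arXiv:2409.18215.
18. M. Lewin, P. T. Nam, and N. Rougerie, Adv. Math. **254**, 570 (2014), Secs. 2 and 3.
19. H. Ritsch, P. Domokos, F. Brennecke, and T. Esslinger, Rev. Mod. Phys. **85**, 553 (2013); M. Domínguez-Navarro, A. Rojo-Francàs, B. Juliá-Díaz, and G. E. Astrakharchik, arXiv:2601.10301.
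20. R. R. Phelps, *Convex Functions, Monotone Operators and Differentiability* (Springer, 1993).
21. E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Theorem 7.8.
22. V. I. Bogachev, *Gaussian Measures* (AMS, 1998).
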